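\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Composition operators with arbitrary symbols]
{Hypercyclicity and frequent hypercyclicity of composition operators with arbitrary symbols}
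\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the holomorphic self-maps of the disc whose composition operator is hypercyclic, or frequently hypercyclic, on the Hardy space $H^2(\DD)$. No regularity is required of the symbol. We prove that a composition operator is frequently hypercyclic if and only if it is chaotic, and that the answers are the same on all Hardy and weighted Bergman spaces. We also exhibit mixing composition operators on $H^2(\DD)$ which are not frequently hypercyclic.
\end{abstract}
\maketitle

\section{Introduction}

Weighted shifts and composition operators are the two classes on which the notions of linear dynamics are usually tested. An operator $T$ on a separable Banach space is {\bf hypercyclic} if there is a vector $f$ such that, for every nonempty open set $V$, the set $\{n\in\NN:\ T^nf\in V\}$ is nonempty. It is {\bf frequently hypercyclic} \cite{BG06} if $f$ can be chosen so that all these sets have positive lower density, and {\bf reiteratively hypercyclic} if they can be given positive upper Banach density. It is {\bf chaotic} if it is hypercyclic and has a dense set of periodic points. On a Hilbert space, frequent hypercyclicity does not imply chaos \cite{BadG07}, and chaos does not imply frequent hypercyclicity \cite{Men17,GMM21}. For weighted shifts on $\ell^p$, Bayart and Ruzsa \cite{BR15} proved that the two properties coincide.

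Let $\varphi$ be a holomorphic self-map of the unit disc $\DD$ and let $C_\varphi f=f\circ\varphi$. On the Fr\'echet space $H(\DD)$, hypercyclicity and frequent hypercyclicity of $C_\varphi$ both mean that $\varphi$ is univalent and has no fixed point in $\DD$ (see \cite{Bes13}). On $H^2(\DD)$ these two conditions remain necessary, but they are not sufficient. The study of this case was begun by Bourdon and Shapiro \cite{BS90,BS97}. They treated linear fractional maps, and then maps which are injective on $\overline\DD$, touch the circle only at their Denjoy-Wolff point and are smooth and nondegenerate there. For linear fractional maps, chaos, frequent hypercyclicity and other spaces are studied in \cite{Tan04,GM04,BG06,BB10}, and Bayart \cite{Bay23} determined the disjointly frequently hypercyclic pairs. As far as we know, the general problem has remained open: \emph{which self-maps of $\DD$ induce a hypercyclic operator on $H^2(\DD)$, which induce a frequently hypercyclic one, and are the latter the same as the chaotic ones?}

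\smallskip

We answer these questions for all symbols. Let $\varphi$ be univalent without fixed point in $\DD$. By the linear fractional model (see \cite{Cow81,AB16}), there is a univalent $\sigma:\DD\to\CC$ such that
$$\sigma\circ\varphi=\sigma+1,\qquad \sigma(0)=0,$$
and such that, with $\Omega=\sigma(\DD)$, the increasing union $S=\bigcup_{n\geq0}(\Omega-n)$ is a horizontal strip, a horizontal half-plane or $\CC$. We fix such a Koenigs function $\sigma$. Let $\rho_\Omega$ be the hyperbolic distance of $\Omega$ and set
$$\rho(w)=\rho_\Omega(0,w),\qquad d_n=\rho(n)=\rho_\DD(0,\varphi^n(0)),\qquad \Lambda(w)=\min_{n\in\ZZ}\rho(w+n),$$
with the convention that $\rho=+\infty$ outside $\Omega$.

\begin{definition}
A {\bf barrier} on a domain $U\supset\Omega$ is a subharmonic function $u$ on $U$ such that $u\leq\rho$ on $\Omega$. Its {\bf height} is $h(u)=\sup_O\inf_{\partial O}u$, where $O$ runs over the open sets which contain $0$ and are relatively compact in $\Omega$. We set
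\begin{align*}
\beta_n&=\sup\big\{h(u):\ u\textrm{ is a barrier on }\Omega-n,\ u\leq d_n+\rho(\cdot+n)\big\},\\
\beta_*&=\sup\big\{h(u):\ u\textrm{ is a barrier on }S,\ u-\Lambda\textrm{ is bounded above}\big\}.
\end{align*}
\end{definition}

In all that follows, $X$ is a Hardy space $H^p(\DD)$ or a standard weighted Bergman space $A^p_\nu(\DD)$, with $1\leq p<+\infty$ and $\nu>-1$.

\begin{theorem}\label{thm:hc}
Let $\varphi$ be a holomorphic self-map of $\DD$. Then $C_\varphi$ is hypercyclic (resp. mixing) on $X$ if and only if $\varphi$ is univalent, has no fixed point in $\DD$, and $\limsup_n\beta_n=+\infty$ (resp. $\lim_n\beta_n=+\infty$).
\end{theorem}

\begin{theorem}\label{thm:fhc}
Let $\varphi$ be a holomorphic self-map of $\DD$. The following assertions are equivalent:
\begin{enumerate}[(a)]
\item $C_\varphi$ is frequently hypercyclic on $X$;
\item $C_\varphi$ is chaotic on $X$;
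\item $C_\varphi$ is reiteratively hypercyclic on $X$;
\item $C_\varphi$ satisfies the frequent hypercyclicity criterion on $X$;
\item $\varphi$ is univalent, has no fixed point in $\DD$, and $\beta_*=+\infty$.
\end{enumerate}
\end{theorem}

In particular, none of these properties depends on $X$. The conditions are extremal problems, like Mergelyan's solution of the Bernstein approximation problem (see \cite[Chapter VI]{Koo88}), and we do not claim a description by the shape of $\Omega$ in general. They do lead to simple tests. Let $s_n=\rho_\DD(\varphi^n(0),\varphi^{n+1}(0))$.

\begin{theorem}\label{thm:explicit}
Let $\varphi$ be a univalent self-map of $\DD$ without fixed point in $\DD$.
\begin{enumerate}[(a)]
\item If $C_\varphi$ is hypercyclic on $X$, then the sequence $(d_n^2s_n)$ is unbounded.
\item If $C_\varphi$ is frequently hypercyclic on $X$, then $e^{it\sigma}\in H^2(\DD)$ for some real $t\neq0$. The converse holds whenever $\Omega$ is a Jordan domain of the Riemann sphere contained in some half-plane.
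\end{enumerate}
\end{theorem}

For the smooth maps of \cite{BS97}, $C_\varphi$ is never hypercyclic when $S=\CC$. Without smoothness, this case contains three different behaviours.

\begin{theorem}\label{thm:example}
Let $\alpha\in(0,1)$, let $\sigma$ be a conformal map from $\DD$ onto
$$\Omega=\{x+iy:\ x>-1,\ |y|<(1+x)^\alpha\}$$
with $\sigma(0)=0$, and let $\varphi=\sigma^{-1}(\sigma+1)$. Then, on $X$,
\begin{enumerate}[(a)]
\item if $\alpha\leq 1/2$, $C_\varphi$ is frequently hypercyclic and chaotic;
\item if $1/2<\alpha<2/3$, $C_\varphi$ is mixing, but neither frequently hypercyclic nor chaotic;
\item if $\alpha\geq2/3$, $C_\varphi$ is not hypercyclic.
\end{enumerate}
\end{theorem}

One step of our proof is close to the idea behind the obstructions found in \cite[Sections 4.10 and 5.5]{Bay23}. Read in the linear fractional model, a set of return times with positive density controls a single function on a positive proportion of the translates of a cell, and counting these translates yields a global constraint. In \cite{Bay23} this constraint is played against a second symbol. We play it against the geometry of $\Omega$: the cells are counted by Jensen's formula, and the gaps between them are bridged by the Beurling-Malliavin multiplier theorem. The price is a loss in the growth exponent, which would seem to take us out of $H^2(\DD)$. However, barriers can be rescaled, and H\"ormander's $\bar\partial$-estimate turns them back into holomorphic functions in any Hardy space we like. Two other devices are borrowed. We approximate derivatives in area norms, as in Bourdon's work on the density of polynomials \cite{Bou87}. We obtain unconditional convergence by bounding sums of translates pointwise, as is done for parabolic automorphisms in \cite{Tan04} and \cite[Section 4.4]{Bay23}. The completeness of exponentials, which appears in the proof of Theorem \ref{thm:explicit} (b), is studied for continuous semigroups in \cite{BGY}.

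\smallskip

\noindent{\bf Notation.} We write $\varphi^n$ for the $n$-th iterate of $\varphi$, $\|\cdot\|_q$ for the norm of $H^q=H^q(\DD)$, $dA$ for area measure and $u^+=\max(u,0)$. The hyperbolic distance is normalized by
$$\rho_0(z):=\rho_\DD(0,z)=\log\frac{1+|z|}{1-|z|},$$
so that $\rho\circ\sigma=\rho_0$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\section{The linear fractional model}

\subsection{Preliminaries}

Every composition operator is bounded on $X$, the polynomials are dense in $X$, and $H^p$ embeds continuously in $X$. We fix $N\geq1$ such that $|f(z)|\lesssim\|f\|_Xe^{N\rho_0(z)}$. For Hardy spaces we have more precisely $|f(z)|\leq\|f\|_qe^{\rho_0(z)/q}$. Since the symbol of a hypercyclic composition operator is univalent and has no fixed point in $\DD$ (see \cite[Chapter 7]{Sha93}; the argument only uses point evaluations), \emph{we assume from now on that $\varphi$ has these two properties}.

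An operator $T$ satisfies the frequent hypercyclicity criterion if there are a dense set $X_0$ and a map $R:X_0\to X_0$ such that, for all $f\in X_0$, $TRf=f$ and the series $\sum_nT^nf$ and $\sum_nR^nf$ converge unconditionally. Such an operator is frequently hypercyclic and chaotic (see \cite{BoG07} or \cite[Section 9.2]{GP11}).

We shall use the following test functions. For $m\geq2$, let $g_m(z)=mz^m/2$. Then $|g_m|\leq e^{\rho_0}/2$ on $\DD$ and $|g_m|\geq m/8$ on the circle $|z|=1-1/m$. Let $\mathcal V_m$ be the set of all $f\in H(\DD)$ such that
$$|f|\leq e^{N\rho_0}\textrm{ on }\DD\quad\textrm{and}\quad|f(z)-g_m(z)|\leq\frac m{16}\textrm{ for }|z|=1-\frac1m.$$
This set is closed in $H(\DD)$ and contains a neighbourhood of $g_m$ in $X$. Every $f\in\mathcal V_m$ satisfies $|f|\geq m/16$ on the circle $|z|=1-1/m$ and, by Rouch\'e's theorem, has a zero inside it. We put $O_m=\sigma(D(0,1-1/m))$.

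\subsection{Geometry of the Koenigs domain}

Let $r(w)=\dist(w,\partial\Omega)$. By the Schwarz lemma and Koebe's theorem, the density $\lambda_\Omega$ of the hyperbolic metric satisfies
\begin{equation}\label{eq:koebe}
\frac1{2r(w)}\leq\lambda_\Omega(w)\leq\frac2{r(w)},\qquad w\in\Omega.
\end{equation}
In particular, for $w\in\Omega$,
\begin{equation}\label{eq:disc}
|w'-w|\leq r(w)/2\implies\rho_\Omega(w,w')\leq\frac{4|w'-w|}{r(w)}\leq2.
\end{equation}
The translation by $1$ maps $\Omega$ into itself, hence it does not increase $\rho_\Omega$. Thus, for all integers $k\geq0$,
\begin{equation}\label{eq:translation}
\rho(w+k)\leq\rho(w)+d_k\quad\textrm{and}\quad d_k\leq kd_1.
\end{equation}
The sets $\{\rho\leq M\}$ are compact. Therefore $d_n\to+\infty$ and the minimum defining $\Lambda$ is attained. The function $\Lambda$ is nonnegative, $1$-periodic and bounded on the compact subsets of $S$.

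The first part of the next lemma says that no path goes to infinity in $\Omega$ much faster than the orbit of $0$.

\begin{lemma}\label{lem:geometry}
Let $\kappa=\max(26,12d_1)$ and let $w\in\Omega\setminus\{0\}$.
\begin{enumerate}[(a)]
\item For every integer $k\in[0,3|w|]$, $d_k\leq\kappa\rho(w)$.
\item If $|\Im w|\geq8\rho(w)$, there is $y\in\RR$ with $y/\Im w\geq1/2$ such that $\RR+iy\subset S$ and $\Lambda\leq\rho(w)+2$ on $\RR+iy$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the geodesic of $\Omega$ from $0$ to $w$. We have $\rho\leq\rho(w)$ on $\Gamma$. By \eqref{eq:koebe}, a closed subarc of $\Gamma$ with euclidean length at least $L$ contains a point $w'$ with $r(w')\geq L/(2\rho(w))$.

(a) If $|w|\leq4\rho(w)$, then $d_k\leq kd_1\leq12d_1\rho(w)$. Otherwise we pick $w'\in\Gamma$ with $r(w')\geq|w|/(2\rho(w))\geq2$. By \eqref{eq:disc},
$$\rho_\Omega(w',w'+k)\leq k\rho_\Omega(w',w'+1)\leq\frac{4k}{r(w')}\leq24\rho(w).$$
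Hence $d_k\leq\rho_\Omega(0,w')+\rho_\Omega(w',w'+k)+\rho_\Omega(w'+k,k)\leq26\rho(w)$.

(b) Some subarc of $\Gamma$ with length at least $|\Im w|/2$ lies in $\{w':\ \Im w'/\Im w\geq1/2\}$. It contains a point $w'$ with $r(w')\geq2$. By \eqref{eq:disc}, $\rho\leq\rho(w)+2$ on $[w',w'+1]$, and we take $y=\Im w'$.
\end{proof}

\subsection{Exponentials of the Koenigs function}

The following condition will play a central role:
\begin{equation}\tag{E}\label{eq:E}
\textrm{there is a real }t\neq0\textrm{ such that }\log|e^{itw}|\leq1+\rho(w)\textrm{ for all }w\in\Omega.
\end{equation}
It holds if $S\neq\CC$, because $\Im w$ is then bounded from one side. It also holds, with a smaller value of $|t|$, if $e^{it\sigma}\in H^2$ for some real $t\neq0$. When \eqref{eq:E} is satisfied, we fix such a $t$ and we set $E(w)=\max(1,|e^{itw}|)$. This function only depends on $\Im w$, so that
\begin{equation}\label{eq:ELambda}
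\log E\leq1+\Lambda\textrm{ on }S.
\end{equation}

\begin{lemma}\label{lem:exponential}
Assume \eqref{eq:E}. Then $e^{i\delta t\sigma}\in H^q$ whenever $\delta>0$ and $\delta q<1/12$.
\end{lemma}
\begin{proof}
The function $\psi=it\sigma$ is univalent, $\psi(0)=0$ and $\Re\psi\leq1+\rho_0$. Let $Y\geq4$. Choose a smooth function $\Phi\geq0$ which is equal to $1$ on $\{\Re w\geq Y,\ |w|\leq e^{Y/4}\}$, is supported in $\{\Re w\geq Y-1,\ |w|\leq e^{Y/4}+1\}$, and whose Laplacian is bounded by an absolute constant. If $\psi(z)\in\supp\Phi$, then $\rho_0(z)\geq Y-2$, so that $\log(1/|z|)\lesssim e^{-Y}$. By Green's formula and the univalence of $\psi$, for all $s\in(0,1)$,
$$\int_0^{2\pi}\Phi(\psi(se^{i\theta}))\,d\theta=\int_{|z|<s}(\Delta\Phi)(\psi(z))|\psi'(z)|^2\log\frac s{|z|}\,dA\lesssim e^{-Y}e^{Y/2}.$$
Every univalent function belongs to $H^{1/3}$ (see \cite[Theorem 3.16]{Dur70}), which gives $\meas\{\theta:\ |\psi(se^{i\theta})|>e^{Y/4}\}\lesssim e^{-Y/12}$. Altogether,
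$$\meas\{\theta\in[0,2\pi]:\ \Re\psi(se^{i\theta})\geq Y\}\lesssim e^{-Y/12}$$
uniformly in $s$, and the lemma follows.
\end{proof}

When \eqref{eq:E} fails, the weight $\Lambda$ allows no additional growth.

\begin{lemma}\label{lem:PL}
Assume that \eqref{eq:E} fails. Then $S=\CC$. Moreover, if $u$ is subharmonic on $\CC$ and $u(w)\leq C+C\Lambda(w)+\tau|\Im w|$ for some $C,\tau\geq0$, then $u(w)-\tau|\Im w|$ is bounded above.
\end{lemma}
\begin{proof}
For each $j\geq8$ there are $w_j^+,w_j^-\in\Omega$ with $\pm\Im w_j^\pm>j(1+\rho(w_j^\pm))$. Lemma \ref{lem:geometry} (b) provides lines $\RR+iy_j^\pm\subset S$, with $\pm y_j^\pm\geq j/2$, on which $\Lambda\leq4|y_j^\pm|/j$. In particular $S=\CC$, and $u$ is bounded above on every horizontal strip. Let $C'\geq C$ be an upper bound for $u$ on $\RR$. By the three lines theorem, $u(w)\leq C'+(\tau+4C/j)|\Im w|$ for $y_j^-\leq\Im w\leq y_j^+$. We let $j\to+\infty$.
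\end{proof}

\section{Hypercyclic composition operators}

\subsection{From barriers to holomorphic functions}

We need two classical facts. First, for $q>2$ and $f\in H(\DD)$,
\begin{equation}\label{eq:embedding}
\|f-f(0)\|_q^2\lesssim\int_\DD|f'|^2e^{-\rho_0/q}\,dA.
\end{equation}
Indeed, if $f=\sum_na_nz^n$, the right-hand side is comparable to $\sum_nn^{1-1/q}|a_n|^2$, and one applies the Hausdorff-Young and H\"older inequalities.

The second one is H\"ormander's theorem \cite{Hor65}. Let $U\subset\CC$ be a domain, let $f\in\mathcal C_c^\infty(U)$, and let $\psi$ be a subharmonic function on $U$ which is smooth and satisfies $\partial\bar\partial\psi>0$ in a neighbourhood of $\supp f$. Then there is $\xi\in L^2_{loc}(U)$ such that $\bar\partial\xi=f$ and
\begin{equation}\label{eq:hormander}
\int_U|\xi|^2e^{-\psi}\,dA\leq2\int_{\supp f}\frac{|f|^2}{\partial\bar\partial\psi}e^{-\psi}\,dA.
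\end{equation}
This is often stated for weights which are smooth and strictly subharmonic everywhere. The above form follows as usual by letting such weights decrease to $\psi$ on an exhaustion of $U$ and taking a weak limit.

\begin{lemma}\label{lem:approximation}
Let $q>2$, let $g$ be a polynomial and let $\eta>0$. There exists $M>0$ with the following property. If $u$ is a barrier on a simply connected domain $U\supset\Omega$ and $h(u)>M$, then there are $F\in H(U)$ and a relatively compact open subset $O$ of $\Omega$ such that $F(0)=g(0)$, $\|F\circ\sigma-g\|_q\leq\eta$ and
\begin{equation}\label{eq:approximation}
\int_O|F'|^2e^{-u^+/q}\,dA+\int_{U\setminus O}|F'|^2e^{-u/q}\,dA\leq2+2\int_\DD|g'|^2\,dA.
\end{equation}
\end{lemma}
\begin{proof}
Let $\veps\in(0,1/4)$ and $M=1+\rho_0(1-\veps/2)$. In this proof, the implicit constants depend only on $g$ and $q$. Since $h(u)>M$, there is an open set $O\ni0$, relatively compact in $\Omega$, with $u\geq M$ on $\partial O$. Then $\rho\geq M$ on $\partial O$, so that $O$ contains the connected set $\{\rho<M\}$.

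The function $\omega(z)=-(1-|z|^2)^{1/2}$ takes its values in $[-1,0)$ and satisfies $\partial\bar\partial\omega\geq\frac14(1-|z|^2)^{-3/2}$. We set
$$v=\left\{\begin{array}{ll}
\max(u-M,\omega\circ\sigma^{-1})&\textrm{on }O,\\
u-M&\textrm{on }U\setminus O.
\end{array}\right.$$
Since $u-M\geq0$ on $\partial O$, the gluing theorem \cite[Theorem 2.4.5]{Ran95} shows that $v$ is subharmonic on $U$. We have $v\leq u^+$ on $O$ and $v\leq u$ outside $O$, hence $v\leq\rho$ on $\Omega$. Moreover $u\circ\sigma-M\leq-1$ for $|z|\leq1-\veps/2$, so that $v\circ\sigma=\omega$ there.

Let $\chi:\DD\to[0,1]$ be smooth, equal to $1$ for $|z|\leq1-2\veps$ and to $0$ for $|z|\geq1-\veps$, with $|\nabla\chi|\leq2/\veps$. Let $G=(\chi\circ\sigma^{-1})(g\circ\sigma^{-1})'$, extended by $0$ to $U$. We apply \eqref{eq:hormander} with $f=\bar\partial G$ and $\psi=v/q$. After the change of variables $w=\sigma(z)$ on the right-hand side, all the factors $|\sigma'|$ cancel and we obtain
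$$\int_U|\xi|^2e^{-v/q}\,dA\leq2q\int_\DD\frac{|g'|^2|\bar\partial\chi|^2}{\partial\bar\partial\omega}e^{-\omega/q}\,dA\lesssim\veps^{-2}\cdot\veps^{3/2}\cdot\veps=\veps^{1/2}.$$
The function $G-\xi$ is holomorphic on $U$. Let $F$ be its primitive with $F(0)=g(0)$. Since $G$ is supported in $O$ and $\int_U|G|^2dA\leq\int_\DD|g'|^2dA$, \eqref{eq:approximation} holds for small $\veps$. Finally, $(F\circ\sigma-g)'=(\chi-1)g'-(\xi\circ\sigma)\sigma'$, and \eqref{eq:embedding} yields
$$\|F\circ\sigma-g\|_q^2\lesssim\veps+\int_\Omega|\xi|^2e^{-\rho/q}\,dA\lesssim\veps^{1/2}.$$
It remains to choose $\veps$ small enough in terms of $g$, $q$ and $\eta$.
\end{proof}

\subsection{The characterization of hypercyclicity}

\begin{proof}[Proof of Theorem \ref{thm:hc}]
Assume that $C_\varphi$ is hypercyclic (resp. mixing) and let $m\geq2$. For infinitely many $n$ (resp. for all large $n$), there is $f\in X$ such that $|f|\leq e^{N\rho_0}$ and $f\circ\varphi^n\in\mathcal V_m$. Then
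$$u(w)=\frac1N\log\big|f(\sigma^{-1}(w+n))\big|$$
is a barrier on $\Omega-n$ with $u\leq\rho(\cdot+n)$, and $u\geq N^{-1}\log(m/16)$ on $\partial O_m$. Hence $\beta_n\geq N^{-1}\log(m/16)$, which proves that the condition is necessary.

Conversely, assume that $\beta_n\to+\infty$ along an infinite set of integers; all the limits below are taken along this set. Let $g_0$ and $g$ be polynomials. It suffices to find $x_n\in H^p$ such that $x_n\to g_0$ and $x_n\circ\varphi^n\to g$ in $H^p$. Indeed, $C_\varphi$ is then topologically transitive on $X$, and it is mixing if the set is $\NN$.

Let $q=18p$. Lemma \ref{lem:approximation} gives, for large $n$, functions $F_n\in H(\Omega-n)$ such that $f_n=F_n(\sigma-n)$ satisfies
$$f_n(\varphi^n(0))=g(0),\qquad\|f_n\circ\varphi^n-g\|_q\to0,\qquad\int_\DD|f_n'|^2e^{-\rho_0/q}\,dA\lesssim e^{d_n/q}.$$
By \eqref{eq:embedding}, $\|f_n-f_n(0)\|_q\lesssim e^{d_n/q}$. Evaluating at $\varphi^n(0)$, we get $|g(0)-f_n(0)|\lesssim e^{2d_n/q}$, and therefore $\|f_n\|_q\lesssim e^{2d_n/q}$.

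Write $\varphi^n(0)=(1-\veps_n^2)\zeta_n$ with $\zeta_n\in\TT$ and $\veps_n>0$, so that $\veps_n\lesssim e^{-d_n/2}$. Consider the peak functions
$$P_n(z)=\frac{\veps_n}{\veps_n+1-\overline{\zeta_n}z}.$$
We have $|P_n|\leq1$ and $\|P_n\|_2^2\leq\veps_n$. Hence $\|P_n\|_{2p}\lesssim e^{-d_n/(4p)}$ and, by H\"older's inequality, $\|f_nP_n\|_p\to0$. On the other hand, $P_n(\varphi^n(0))=1/(1+\veps_n)$, so that
$$\|1-P_n\circ\varphi^n\|_2^2\leq2-2P_n(\varphi^n(0))\to0.$$
Being uniformly bounded, $P_n\circ\varphi^n$ also tends to $1$ in $H^p$. Thus $x_n=g_0(1-P_n)+f_nP_n$ has the required properties.
\end{proof}

\section{Frequently hypercyclic composition operators}

Theorem \ref{thm:fhc} will follow from the next two propositions.

\begin{proposition}\label{prop:necessary}
Assume that, for every nonempty open set $V\subset X$, there is $f\in X$ such that $\{n:\ C_\varphi^nf\in V\}$ has positive upper Banach density. Then $\beta_*=+\infty$.
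\end{proposition}

\begin{proposition}\label{prop:sufficient}
Assume that $\beta_*=+\infty$. Then \eqref{eq:E} holds and $C_\varphi$ satisfies the frequent hypercyclicity criterion on $X$.
\end{proposition}

\subsection{Gaps in sets with positive density}

A set with positive density may have very long gaps. We first show that, seen from a well chosen point of the set, they are short in the sense of Beurling and Malliavin.

\begin{lemma}\label{lem:sets}
Let $A\subset\NN$ have positive upper Banach density. There exist a sequence $(n_j)\subset A$ and a set $B\subset\ZZ$ containing $0$ such that $\mathbf 1_{A-n_j}\to\mathbf 1_B$ pointwise and
\begin{enumerate}[(a)]
\item there is $c>0$ such that $\#(B\cap[-R,R])\geq cR$ for all integers $R\geq1$;
\item there is a $1$-Lipschitz function $\ell:\RR\to[1,+\infty)$ with $\int_\RR\frac{\ell(x)}{1+x^2}dx<+\infty$ such that $B$ meets $[x-\ell(x),x]$ for all $x\in\RR$.
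\end{enumerate}
\end{lemma}
\begin{proof}
There are $\delta>0$ and arbitrarily large $L$ such that some interval $I$ of $L$ integers contains at least $\delta L$ points of $A$. Set $c=\delta/12$. We discard three kinds of points $a\in A\cap I$.
\begin{itemize}
\item Those within distance $\delta L/10$ of an endpoint of $I$. For large $L$, there are at most $\delta L/4$ of them.
\item Those for which $\sum_{n\in I\setminus A}\dist(n,A)/(n-a)^2>16/\delta$. For $n\notin A$ we have $\sum_{a\in A}(n-a)^{-2}\leq4/\dist(n,A)$. Summing over $n$, we see that there are at most $\delta L/4$ of them.
\item Those for which $\#(A\cap[a-R,a+R])<cR$ for some integer $R\in[1,L]$. These points are covered by a subfamily of the corresponding intervals in which no point is covered more than twice. The radii of this subfamily add up to at most $3L$, so that there are at most $3cL=\delta L/4$ of them.
\end{itemize}
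Some point of $A\cap I$ is left. Letting $L\to+\infty$ and extracting a subsequence, we get $(n_j)$ and a limit set $B\ni0$ which satisfies (a) and, by Fatou's lemma,
$$\sum_{n\neq0}\frac{\dist(n,B)}{n^2}\leq\frac{16}\delta.$$
In particular $B$ is unbounded in both directions. Let $J$ run over the closed intervals between consecutive points of $B$ and let $\mu_J=\max_{x\in J}|x|$. If $|J|\geq2$, then $\sum_{n\in J}\dist(n,B)\geq|J|^2/5$. Therefore $\sum_J|J|^2/\mu_J^2<+\infty$, and $|J|\leq\mu_J/4$ with finitely many exceptions. We set
$$\ell(x)=\sup_J\big(|J|-\dist(x,J)\big).$$
For $x\in J$ we have $\ell(x)\geq|J|$, so that $[x-\ell(x),x]$ contains the left endpoint of $J$. Moreover $\ell\leq\sum_J|J|\mathbf 1_{3J}$, where $3J$ is the concentric interval of triple length, and $|x|\geq\mu_J/2$ on $3J$ if $J$ is not exceptional. Hence the integral in (b) converges. Finally $\ell$, a supremum of $1$-Lipschitz functions which is finite somewhere, is finite and $1$-Lipschitz.
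\end{proof}

\subsection{From frequent returns to barriers}

We recall the Beurling-Malliavin multiplier theorem \cite{BM62}. If $W:\RR\to[0,+\infty)$ is Lipschitz and $\int_\RR W(x)(1+x^2)^{-1}dx<+\infty$, then for every $\tau>0$ there is a nonzero entire function of exponential type at most $\tau$ whose modulus is at most $e^{-W}$ on $\RR$. We also recall that an entire function $\Theta$ of exponential type at most $\tau$ which is bounded on $\RR$ satisfies
\begin{equation}\label{eq:poisson}
\log|\Theta(x+iy)|\leq\tau|y|+\frac1\pi\int_\RR\frac{|y|\log|\Theta(s)|}{(s-x)^2+y^2}\,ds,\qquad y\neq0
\end{equation}
(see \cite[Chapter III]{Koo88}). In the next lemma, it is essential that $N'=N(1+\kappa)$ does not depend on $B$ or on $F$.

\begin{lemma}\label{lem:multiplier}
Let $B\subset\ZZ$ satisfy (b) of Lemma \ref{lem:sets}. Let $F\in H(S)$ be such that $|F(w)|\leq e^{N\rho(w-b)}$ for all $b\in B$ and all $w\in\Omega+b$. For every $\tau\in(0,\pi)$, there are entire functions $\Theta_k$ tending to $1$ locally uniformly, and constants $C_k$, such that
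$$|\Theta_k(w)|\leq e^{\tau|\Im w|}\quad\textrm{and}\quad\log|F(w)\Theta_k(w)|\leq C_k+N'\Lambda(w)+\tau|\Im w|,\qquad w\in S.$$
\end{lemma}
\begin{proof}
Let $w=x+iy\in S$ and choose $n\in\ZZ$ with $\rho(w-n)=\Lambda(w)$. Pick $b\in B\cap[n-\ell(n),n]$. Then $0\leq n-b\leq\ell(x)+|w-n|$ and, by \eqref{eq:translation},
$$\log|F(w)|\leq N\Lambda(w)+Nd_{n-b}.$$
If $|w-n|\geq\ell(x)/2$, then $n-b\leq3|w-n|$ and Lemma \ref{lem:geometry} (a) gives $d_{n-b}\leq\kappa\Lambda(w)$. Otherwise $|y|<\ell(x)/2$ and $d_{n-b}\leq\frac32d_1\ell(x)$. Setting $W=6Nd_1\ell$, we have shown that
\begin{equation}\label{eq:tents}
\log|F(w)|\leq N'\Lambda(w)+\left\{\begin{array}{ll}
W(x)/4&\textrm{if }|y|<\ell(x)/2,\\
0&\textrm{otherwise.}
\end{array}\right.
\end{equation}

We apply the multiplier theorem to $W(x)+\log(1+|x|)$ and to the type $\tau/2$, and we call $\Psi$ the resulting function. Let $\Theta(w)=C\Psi(w)\overline{\Psi(\bar w)}$, where $C>0$ is such that $\int_\RR\Theta=1$. This function is nonnegative on $\RR$ and its Fourier transform is supported in $[-\tau,\tau]$. By the Poisson summation formula, $\sum_{j\in\ZZ}\Theta(x+j)=1$ on $\RR$. We set
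$$\Theta_k(w)=\sum_{|j|\leq k}\Theta(w+j).$$
Then $0\leq\Theta_k\leq1$ on $\RR$, so that $|\Theta_k(w)|\leq e^{\tau|y|}$ by \eqref{eq:poisson}. By Vitali's theorem, $\Theta_k\to1$ locally uniformly. Since $W$ is Lipschitz, there is $C_k\geq0$ with $\log\Theta_k\leq C_k-W$ on $\RR$. If $0<|y|<\ell(x)/2$, then $W\geq W(x)/2$ on $[x-|y|,x+|y|]$, and this interval carries half of the mass of the Poisson kernel. Thus \eqref{eq:poisson} yields
$$\log|\Theta_k(w)|\leq C_k+\tau|y|-W(x)/4,$$
which is also true for $y=0$. We conclude by \eqref{eq:tents}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
Let $m\geq2$. There is $f\in X$ such that $A=\{n:\ f\circ\varphi^n\in\mathcal V_m\}$ has positive upper Banach density. Let $(n_j)$ and $B$ be given by Lemma \ref{lem:sets} and define $F_j(w)=f(\sigma^{-1}(w+n_j))$ on $\Omega-n_j$. For each $b\in B$ and all large $j$,
$$F_j(\sigma+b)=f\circ\varphi^{n_j+b}\in\mathcal V_m.$$
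As $B$ is unbounded from below, the sets $\Omega+b$, $b\in B$, exhaust $S$. By Montel's theorem, a subsequence of $(F_j)$ converges locally uniformly to some $F\in H(S)$ such that
\begin{equation}\label{eq:limit}
F(\sigma+b)\in\mathcal V_m\quad\textrm{for all }b\in B.
\end{equation}
In particular $F\neq0$, and Lemma \ref{lem:multiplier} applies to $F$.

We first prove \eqref{eq:E} by counting cells. By \eqref{eq:limit}, $F$ has a zero in each set $O_m+b$, $b\in B$. Since $O_m$ is bounded, these sets have bounded overlap. By Lemma \ref{lem:sets} (a), there is $c'>0$ such that $F$ has at least $c'R$ zeros in $D(0,R)$ for all large $R$. Assume that \eqref{eq:E} fails. By Lemmas \ref{lem:multiplier} and \ref{lem:PL}, for every $\tau\in(0,\pi)$ and large $k$, $F\Theta_k$ is a nonzero entire function of exponential type at most $\tau$. By Jensen's formula, it has at most $e\tau R+O(\log R)$ zeros in $D(0,R)$. This is a contradiction when $\tau<c'/e$.

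Now let $t$ be given by \eqref{eq:E}, let $\delta\in(0,1/2)$ be small, and apply Lemma \ref{lem:multiplier} with $\tau=\delta|t|$. We set
$$G(w)=F(w)\Theta_k(w)e^{i\delta tw}.$$
We have $e^{\tau|\Im w|}|e^{i\delta tw}|=E(w)^{2\delta}\leq E(w)$. Using \eqref{eq:ELambda}, and \eqref{eq:limit} with $b=0$, we get
$$\log|G|\leq1+(N+1)\rho\ \textrm{ on }\Omega,\qquad\log|G|\leq C_k+1+(N'+1)\Lambda\ \textrm{ on }S.$$
Hence $u=(\log|G|-1)/(N'+1)$ is a barrier on $S$ and $u-\Lambda$ is bounded above. If we choose first $\delta$ small and then $k$ large, we have $|G|\geq m/32$ on $\partial O_m$. Therefore
$$\beta_*\geq\frac{\log(m/32)-1}{N'+1},$$
and $m$ is arbitrary.
\end{proof}

\subsection{From barriers to summable orbits}

Assume that $\beta_*=+\infty$. Then \eqref{eq:E} holds. Otherwise, by Lemma \ref{lem:PL}, every function $u$ in the definition of $\beta_*$ would be bounded above on $\CC$, hence constant, and we would have $h(u)=u(0)\leq0$. We may therefore introduce, for $\delta>0$, the entire function
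$$\theta_\delta(w)=\frac{e^{i\delta tw}-1}{i\delta tw}=\int_0^1e^{is\delta tw}\,ds.$$
It tends to $1$ locally uniformly as $\delta\to0$, and
\begin{equation}\label{eq:theta}
|\theta_\delta(w)|\leq E(w)^\delta\min\left(1,\frac{C_\delta}{1+|w|}\right).
\end{equation}
We begin by producing a dense set of bounded two-sided orbits.

\begin{lemma}\label{lem:bounded}
Assume that $\beta_*=+\infty$. Let $q>2$, let $g$ be a polynomial and let $\eta>0$. There is $F\in H(S)$ such that
$$\|F\circ\sigma-g\|_q\leq\eta\quad\textrm{and}\quad\sup_{n\in\ZZ}\|F(\sigma+n)\|_q<+\infty.$$
\end{lemma}
\begin{proof}
Let $M$ be given by Lemma \ref{lem:approximation}. Let $u_0$ be a barrier on $S$ such that $u_0-\Lambda$ is bounded above and $h(u_0)>2M+2$. For $0<\delta\leq1/(8q)$, set
$$u=\frac12\big(u_0+8q\log|\theta_\delta|-1\big).$$
By \eqref{eq:theta} and \eqref{eq:ELambda}, $u$ is a barrier on $S$ and
\begin{equation}\label{eq:decay}
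u(w)\leq C+\Lambda(w)-4q\log(1+|w|).
\end{equation}
We choose $\delta$ so small that $h(u)>M$. Let $F\in H(S)$ be given by Lemma \ref{lem:approximation}. Since $u^+-\Lambda$ is bounded above, \eqref{eq:embedding} and \eqref{eq:approximation} show that, uniformly in $n\in\ZZ$,
$$\|F(\sigma+n)-F(n)\|_q^2\lesssim\int_{\Omega+n}|F'(w)|^2e^{-\rho(w-n)/q}\,dA\leq\int_S|F'|^2e^{-\Lambda/q}\,dA<+\infty.$$
It remains to see that $F$ is bounded on $\RR$. The function $\Lambda$ is bounded on some strip around $\RR$. By \eqref{eq:approximation} and \eqref{eq:decay}, $|F'(w)|^2(1+|w|)^4$ is integrable on this strip. The mean value inequality gives $|F'(x)|\lesssim(1+|x|)^{-2}$ on $\RR$, which is enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sufficient}]
Let $X_0$ be the set of all functions $G\circ\sigma$, where $G\in H(S)$ is such that $G(\sigma+n)\in H^p$ for all $n\in\ZZ$ and
$$\sum_{n\in\ZZ}|G(\sigma+n)|\in L^p(\TT).$$
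Define $R:X_0\to X_0$ by $R(G\circ\sigma)=G(\sigma-1)$. Then $C_\varphi Rf=f$ for $f\in X_0$. By dominated convergence, $\sum_nC_\varphi^nf$ and $\sum_nR^nf$ converge unconditionally in $H^p$, hence in $X$. Thus we only have to prove that $X_0$ is dense in $H^p$.

Let $q=18p$ and $\gamma=2/q$. Let $g$ be a polynomial, let $\eta>0$ and let $F$ be given by Lemma \ref{lem:bounded}. We set $G=F\theta_\delta^2$ with $0<\delta\leq1/(100p)$. By Lemma \ref{lem:exponential}, $e^{2i\delta t\sigma}\in H^{3p}$. By \eqref{eq:theta}, each $G(\sigma+n)$ belongs to $H^p$ and, by dominated convergence, $G\circ\sigma\to F\circ\sigma$ in $H^p$ as $\delta\to0$. Since $\gamma q=2$, the function
$$F^*=\sup_{n\in\ZZ}\frac{|F(\sigma+n)|}{(1+|n|)^\gamma}$$
belongs to $L^q(\TT)$. Using \eqref{eq:theta} and $1+|n|\leq(1+|\sigma|)(1+|\sigma+n|)$, we get almost everywhere on $\TT$
\begin{align*}
\sum_{n\in\ZZ}|G(\sigma+n)|&\lesssim E(\sigma)^{2\delta}F^*\sum_{n\in\ZZ}\frac{(1+|n|)^\gamma}{(1+|\sigma+n|)^2}\\
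&\leq E(\sigma)^{2\delta}F^*(1+|\sigma|)^\gamma\sum_{n\in\ZZ}\frac1{(1+|\sigma+n|)^{2-\gamma}}.
\end{align*}
The last sum is bounded. The three other factors belong to $L^{3p}(\TT)$; for the third one, this is because $3p\gamma=1/3$ and $\sigma\in H^{1/3}$. Hence $G\circ\sigma\in X_0$, and $X_0$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fhc}]
We know that (d) implies (a) and (b), and clearly (a) implies (c). Each of (b) and (c) implies that $C_\varphi$ is hypercyclic and satisfies the assumption of Proposition \ref{prop:necessary}, hence (e). Finally, (e) implies (d) by Proposition \ref{prop:sufficient}.
\end{proof}

\section{Explicit conditions and examples}

\subsection{A condition on a single orbit}

\begin{proof}[Proof of Theorem \ref{thm:explicit} (a)]
Assume that $(d_n^2s_n)$ is bounded. Since $d_{n+1}\leq d_n+s_n$, the differences $d_{n+1}^3-d_n^3$ are bounded above, so that $d_n\lesssim n^{1/3}$. By \eqref{eq:koebe}, $s_n=\rho_\Omega(n,n+1)\geq1/(2r(n)+2)$. Hence $r(n)\to+\infty$ and $d_n\lesssim r(n)^{1/2}$. By \eqref{eq:disc}, there are $n_0\geq1$ and $C_1>0$ such that
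$$\rho(n_0+x)\leq C_1(1+x^{1/3})\quad\textrm{for all }x\geq0.$$
Let $n$ be so large that $R=r(n)/4\geq n_0$, and let $u$ be as in the definition of $\beta_n$. For $|w|\leq R$, \eqref{eq:disc} gives
$$u(n_0+w)\leq d_n+\rho(n+n_0+w)\leq2d_n+2\leq C_2R^{1/2},$$
where $C_2$ does not depend on $n$. On the slit disc $D(0,R)\setminus[0,R)$, consider the subharmonic function
$$u(n_0+w)-C_1\Big(1+2\Re\big((-w)^{1/3}\big)\Big).$$
It is at most $C_2R^{1/2}$, and its upper limits on the slit are nonpositive. The harmonic measure of the circle $|w|=R$ in the slit disc is at most $\frac4\pi(|w|/R)^{1/2}$, as one sees by mapping it onto a half-disc. Therefore
$$u(n_0+w)\leq C_1(1+2|w|^{1/3})+\frac4\pi C_2|w|^{1/2},\qquad|w|<R.$$
Fix $\zeta\in\partial\Omega$. For large $n$, $u$ is bounded above on the segment $[0,\zeta]$ by a constant which depends neither on $n$ nor on $u$. This segment meets $\partial O$ for every $O$ in the definition of $h(u)$. Thus $\limsup_n\beta_n<+\infty$, and we apply Theorem \ref{thm:hc}.
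\end{proof}

\subsection{Jordan domains}

We shall use the following consequence of the theorems of Carath\'eodory and Walsh (see \cite[Chapter 8]{Sha93}). If $\psi$ maps $\DD$ conformally onto a bounded Jordan domain, then the polynomials in $\psi$ are dense in the disc algebra.

\begin{proof}[Proof of Theorem \ref{thm:explicit} (b)]
The condition is necessary by Theorem \ref{thm:fhc}, Proposition \ref{prop:sufficient} and Lemma \ref{lem:exponential}. Conversely, assume that $e^{it\sigma}\in H^2$, that $\Omega$ is a Jordan domain, and that $\Re(\mu\sigma)\leq c$ for some $\mu\in\CC^*$ and $c\in\RR$. By Proposition \ref{prop:necessary} and Theorem \ref{thm:fhc}, it suffices to prove that the periodic points of $C_\varphi$ are dense in $H^2$. Let $L$ be a continuous linear functional which vanishes on them.

On $\Pi=\{ist+r\mu:\ 0\leq s\leq1,\ r\geq0\}$, the map $\lambda\mapsto e^{\lambda\sigma}\in H^2$ is continuous, and it is holomorphic in the interior, because $|e^{(ist+r\mu)\sigma}|\leq e^{cr}\max(1,|e^{it\sigma}|)$. Since $e^{\lambda\sigma}$ is periodic for $\lambda\in\Pi\cap i\pi\mathbb Q$, the function $L(e^{\lambda\sigma})$ vanishes on $\Pi\cap i\RR$. If $\mu\in i\RR$, this set is the whole of $\Pi$. If not, it is a side of the half-strip $\Pi$, and the function vanishes on $\Pi$ by the reflection principle. In both cases $L(e^{r\mu\sigma})=0$ for all $r\geq0$. In particular $L(1)=0$. Integrating against $r^{k-1}e^{-(c+1)r}dr$, $k\geq1$, we find that $L$ vanishes on all the powers of $\psi=1/(c+1-\mu\sigma)$. As $\psi(\DD)$ is a bounded Jordan domain, $L=0$.
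\end{proof}

\subsection{A family of parabolic maps}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The domain $\Omega$ is a Jordan domain contained in a half-plane, and $S=\CC$. We have $r(x+iy)\leq(1+x)^\alpha$ on $\Omega$, and $r(x)\geq(1+x)^\alpha/2$ for $x\geq0$. By \eqref{eq:koebe}, for $x+iy\in\Omega$ with $x\geq0$,
$$\rho(x+iy)\geq\frac12\int_0^x\frac{ds}{(1+s)^\alpha}\quad\textrm{and}\quad\rho(x)\leq4\int_0^x\frac{ds}{(1+s)^\alpha}.$$
Thus $d_n$ is comparable to $n^{1-\alpha}$, and similarly $s_n\lesssim n^{-\alpha}$. If $\alpha\geq2/3$, then $(d_n^2s_n)$ is bounded, which proves (c). If $\alpha\leq1/2$, then $|\Im w|\lesssim1+\rho(w)$ on $\Omega$. Hence \eqref{eq:E} holds, and (a) follows from Lemma \ref{lem:exponential} and Theorems \ref{thm:explicit} and \ref{thm:fhc}. If $\alpha>1/2$, the points $x\pm i(1+x)^\alpha/4$ and \eqref{eq:disc} show that \eqref{eq:E} fails. Then $C_\varphi$ is neither frequently hypercyclic nor chaotic.

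It remains to prove that $\beta_n\to+\infty$ when $\alpha<2/3$. Choose $\gamma\in(1/2,1)$ with $\alpha\gamma<1-\alpha$. Let $\mathcal A$ be the algebra of entire functions $F$ which are bounded on $\Omega$ and satisfy $\log|F(w)|\leq K(1+|w|^\gamma)$ for some $K>0$. The Mittag-Leffler function $\mathcal E(w)=\sum_{k\geq0}w^k/\Gamma(1+k/\gamma)$ has this growth and $\mathcal E(0)=1$. Since $\gamma>1/2$, it tends to $0$ at infinity in some closed sector around the negative axis. For large $b$, $-(\Omega+b)$ lies in this sector and at distance at least $1$ from $0$. Hence the functions
$$\frac{1-\mathcal E(-\lambda(w+b))}{w+b},\qquad\lambda>0,$$
belong to $\mathcal A$ and tend to $1/(w+b)$ uniformly on $\Omega$ as $\lambda\to+\infty$. Let $m\geq2$. Since the polynomials in $1/(\sigma+b)$ are dense in the disc algebra, there is $F\in\mathcal A$ with $|F\circ\sigma-g_m|\leq1/8$ on $\DD$. Then $\log|F|\leq\rho$ on $\Omega$ and $|F|\geq m/16$ on $\partial O_m$. Let $K$ be the constant attached to $F$.

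Set $R=2(1+n)^\alpha$. For large $n$, every $w=x+iy\in\Omega-n$ satisfies $|y|\leq(R+|x|)/2$, so that
$$\Re(w^2+R^2)\geq\frac{R^2+x^2}2\geq\frac{|w|^2}3.$$
We may therefore define on $\Omega-n$ the harmonic function
$$H_n(w)=2K\Big(R^\gamma-\Re\big((w^2+R^2)^{\gamma/2}\big)\Big).$$
It tends to $0$ locally uniformly. By the concavity of $\log\cos$, we have $\Re(\zeta^{\gamma/2})\geq(\Re\zeta)^{\gamma/2}$ whenever $\Re\zeta>0$. This has two consequences. First, $H_n(w)\leq2KR^\gamma-K|w|^\gamma$ on $\Omega-n$, which gives
$$\log|F|+H_n\leq K+2KR^\gamma=o(d_n).$$
Second, since $\Re(w^2)\geq-C$ on $\Omega$ for some $C>0$,
$$\sup_\Omega H_n\leq2K\big(R^\gamma-(R^2-C)^{\gamma/2}\big)\to0.$$
For large $n$, $u=\log|F|+H_n-1$ is thus a barrier on $\Omega-n$ with $u\leq d_n$ and $h(u)\geq\log(m/16)-2$. As $m$ is arbitrary, $\beta_n\to+\infty$, and $C_\varphi$ is mixing by Theorem \ref{thm:hc}.
\end{proof}

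\begin{thebibliography}{99}

\bibitem{AB16} L. Arosio and F. Bracci, \emph{Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3305--3339.

\bibitem{BadG07} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed sequences and linear dynamics}, Adv. Math. \textbf{211} (2007), 766--793.

\bibitem{Bay23} F. Bayart, \emph{Disjoint frequent hypercyclicity of composition operators}, Adv. Math. \textbf{418} (2023), 108945. Section numbers refer to the arXiv version of November 2022.

\bibitem{BG06} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BR15} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

\bibitem{BB10} L. Bernal-Gonz\'alez and A. Bonilla, \emph{Compositional frequent hypercyclicity on weighted Dirichlet spaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{17} (2010), 1--11.

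\bibitem{Bes13} J. B\`es, \emph{Dynamics of composition operators with holomorphic symbol}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{107} (2013), 437--449.

\bibitem{BM62} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

\bibitem{BoG07} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404.

\bibitem{Bou87} P. S. Bourdon, \emph{Density of the polynomials in Bergman spaces}, Pacific J. Math. \textbf{130} (1987), 215--221.

\bibitem{BS90} P. S. Bourdon and J. H. Shapiro, \emph{Cyclic composition operators on $H^2$}, Proc. Sympos. Pure Math. \textbf{51}, Part 2 (1990), 43--53.

\bibitem{BS97} P. S. Bourdon and J. H. Shapiro, \emph{Cyclic phenomena for composition operators}, Mem. Amer. Math. Soc. \textbf{125} (1997), no. 596.

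\bibitem{BGY} F. Bracci, E. A. Gallardo-Guti\'errez and D. Yakubovich, \emph{Complete frequencies for Koenigs domains}, preprint.

\bibitem{Cow81} C. C. Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. \textbf{265} (1981), 69--95.

\bibitem{Dur70} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{GM04} E. A. Gallardo-Guti\'errez and A. Montes-Rodr\'iguez, \emph{The role of the spectrum in the cyclic behavior of composition operators}, Mem. Amer. Math. Soc. \textbf{167} (2004), no. 791.

\bibitem{GMM21} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. \textbf{269} (2021), no. 1315.

\bibitem{GP11} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Universitext, Springer, 2011.

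\bibitem{Hor65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Koo88} P. Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem{Men17} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4977--4994.

\bibitem{Ran95} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Sha93} J. H. Shapiro, \emph{Composition operators and classical function theory}, Universitext, Springer, 1993.

\bibitem{Tan04} M. Taniguchi, \emph{Chaotic composition operators on the classical holomorphic spaces}, Complex Var. Theory Appl. \textbf{49} (2004), 529--538.

\end{thebibliography}

\end{document}
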